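\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}

\title{Small $\Q$-acyclic complexes with prescribed homology:\\ a short proof of Newman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman proved that, for fixed $d \geq 2$, the least number of vertices needed to realize a finite abelian group $G$ as the torsion in the $(d-1)$st homology of a simplicial complex has order $(\log |G|)^{1/d}$. We give a short, deterministic proof. We write $G$ as the cokernel of a square submatrix of a simplicial boundary matrix, reduce the number of vertices with the Chinese remainder theorem, and remove the unwanted rows by adding a cone. The resulting complex is $\Q$-acyclic and its $(d-1)$st homology group is exactly $G$, which also answers a question of Newman.
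\end{abstract}

\section{Introduction}

Throughout, homology has integer coefficients and $A_T$ is the torsion subgroup of an abelian group $A$. A $d$-dimensional simplicial complex $X$ is \emph{$\Q$-acyclic} if its $(d-1)$-skeleton is complete, $H_d(X) = 0$, and $H_{d-1}(X)$ is finite. Kalai \cite{Kalai} showed that for fixed $d \geq 2$ the largest order of $H_{d-1}(X)$ among such complexes on $n$ vertices is $\exp(\Theta(n^d))$. His examples come from a weighted enumeration, which does not identify their homology groups. Explicit families include the sum complexes of Linial, Meshulam and Rosenthal \cite{LMR} and the $2$-complexes of Lofano and Lutz \cite{LL}; the latter have torsion of order $\exp(\Theta(n \log n))$.

One may instead prescribe the group. For a finite abelian group $G$, write $T_d(G)$ for the least number of vertices of a simplicial complex $X$ with $H_{d-1}(X)_T \cong G$. (The empty complex gives $T_d(0) = 0$, so only nontrivial groups need discussion.) Speyer \cite{Speyer} used the binary expansion of $m$ to show that $T_2(\Z/m\Z) = O(\log m)$, and Newman found the order of $T_d(G)$ in general.

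\begin{theorem}[Newman \cite{Newman}]\label{main}
For each $d \geq 2$ there are positive constants $c_d$ and $C_d$ such that every finite abelian group $G$ satisfies
$$c_d (\log |G|)^{1/d} \leq T_d(G) \leq C_d (\log |G|)^{1/d}.$$
\end{theorem}

The lower bound is due to Kalai, and we recall its short proof in Section \ref{lower}. Newman proves the upper bound in two stages. He first builds a bounded-degree complex on $O(\log |G|)$ vertices with the required torsion. This takes a doubling block obtained by repeated suspension, bounded-degree triangulations of spheres, and orientation-compatible gluings analyzed by the Mayer--Vietoris sequence. He then identifies vertices according to a coloring supplied by the Lov\'asz Local Lemma. The refinement in \cite{Newman2} has the same ingredients. Probabilistic bounds for harmonious colorings of hypergraphs \cite{BCGR, Czerwinski} can take the place of the second stage, but leave the first as it is.

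We keep Newman's plan of building and then identifying, but use none of these tools. The only homology computation is that of a complex relative to a cone, and the coloring is given by a formula. The argument also proves more than the upper bound: it gives a positive answer to Question 2 of \cite{Newman} (in the numbering of the preprint), to which we know of no earlier answer.

\begin{theorem}\label{acyclic}
For each $d \geq 2$ there is a constant $C_d$ such that every nontrivial finite abelian group $G$ is isomorphic to $H_{d-1}(X)$ for some $d$-dimensional $\Q$-acyclic complex $X$ with at most $C_d (\log |G|)^{1/d}$ vertices.
\end{theorem}

\section{Overview of the proof}\label{overview}

Fix $d \geq 2$. Until the last step we work with submatrices of the boundary matrix of a simplex, rather than with complexes. This lets us ignore any part of a boundary that we do not want.

\begin{definition}
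A \emph{selection} on a finite set $V$ is a pair $(S,R)$, where $S$ is a family of $d$-element subsets of $V$ and $R$ is a family of $(d+1)$-element subsets of $V$. Regard these sets as oriented simplices, and let
$$\partial_{S,R} : \Z^R \longrightarrow \Z^S$$
be the simplicial boundary map with all terms outside $S$ deleted.
\end{definition}

A change of orientations only changes the signs of some rows and columns of $\partial_{S,R}$. Any selection can be turned into a complex at the cost of one vertex.

\begin{lemma}\label{cone}
For every selection $(S,R)$ on $V$ there is a complex $X$ of dimension at most $d$ on $|V|+1$ vertices, with complete $(d-1)$-skeleton, such that $H_{d-1}(X) \cong \coker \partial_{S,R}$ and $H_d(X) \cong \ker \partial_{S,R}$.
\end{lemma}

\begin{proof}
Take a new vertex $z$. The faces of $X$ are all subsets of $V \cup \{z\}$ with at most $d$ elements, the members of $R$, and the sets $\sigma \cup \{z\}$ where $\sigma$ is a $d$-element subset of $V$ \emph{not} in $S$. The subcomplex $Y = \{\tau : \tau \cup \{z\} \in X\}$ is a cone, so $H_k(X) \cong H_k(X,Y)$ for $k \geq 1$. The faces of $X$ outside $Y$ are exactly the members of $S \cup R$. Hence the chain complex of $(X,Y)$ consists of the single map $\partial_{S,R}$, from degree $d$ to degree $d-1$.
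\end{proof}

This is a form of Kalai's device \cite{Kalai} of deleting from the boundary matrix the rows through one vertex. Submatrices are also read as relative boundary maps in \cite{DHK}.

Put $w = 6d+3$, and call a set of integers \emph{short} if it is contained in an interval of $w$ consecutive integers. Write $[L] = \{1, \dots, L\}$. The two stages of the construction are the following lemmas, proved in Sections \ref{initial} and \ref{final}.

\begin{lemma}\label{build}
For every nontrivial finite abelian group $G$ there are an integer $L \leq (10d+5) \log_2 |G|$ and a selection $(S,R)$ on $[L]$, consisting of short sets, such that $|S| = |R|$ and $\coker \partial_{S,R} \cong G$.
\end{lemma}

\begin{lemma}\label{color}
Let $P$ be the sum of the first $2w$ primes. For every integer $L \geq 1$ there is a coloring $c : [L] \to V$ with $|V| \leq P L^{1/d}$ such that $c$ is injective on each short set, and distinct short sets with at least $d$ elements have distinct images.
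\end{lemma}

\begin{proof}[Proof of Theorem \ref{acyclic} and of the upper bound in Theorem \ref{main}]
Take $(S,R)$ from Lemma \ref{build} and $c$ from Lemma \ref{color}. The coloring maps $S$ and $R$ bijectively onto the two families of a selection $(S',R')$ on $V$, which we orient through $c$. For $\rho \in R$ we have $\partial c(\rho) = c(\partial \rho)$. Each $d$-element subset $\tau$ of $\rho$ is short, so $c(\tau) = c(\sigma)$ with $\sigma \in S$ holds only if $\tau = \sigma$. Thus $\partial_{S',R'}$ and $\partial_{S,R}$ have the same matrix. This matrix is square and has the finite cokernel $G$, so its kernel is zero.

Lemma \ref{cone}, applied to $(S',R')$, now gives a $d$-dimensional $\Q$-acyclic complex $X$ with $H_{d-1}(X) \cong G$. It has at most $PL^{1/d} + 1 \leq C_d (\log |G|)^{1/d}$ vertices, where
\[
C_d = (P+1) \left( \frac{10d+5}{\log 2} \right)^{1/d}. \qedhere
\]
\end{proof}

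\section{The Initial Construction}\label{initial}

We need a presentation of $G$ in which each relator involves only nearby generators. As in \cite{Speyer, Newman} it comes from binary expansions. Here we use the classical double-and-add method \cite[Section 4.6.3]{Knuth}, which avoids a long final relator.

\begin{lemma}\label{presentation}
Every nontrivial finite abelian group $G$ has an abelian group presentation
$$\langle x_1, \dots, x_N \mid r_1, \dots, r_N \rangle, \qquad N \leq 5 \log_2 |G|,$$
in which each $r_j$ has one of the forms
$$x_{i_0}, \qquad x_{i_0} - x_{i_1}, \qquad x_{i_0} - x_{i_1} + x_{i_2},$$
where the indices $i_s$ are distinct and $|i_s - j| \leq 2$.
\end{lemma}

\begin{proof}
Such presentations can be concatenated to present direct sums, so let $G = \Z/m\Z$ with $m \geq 2$. Start with the list $1, 1$, and read the binary digits of $m$ from left to right, omitting the leading one. If the list ends in $k$ and the next digit is $b$, append
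$$1, \quad k+b, \quad 2k+b.$$
For example, $m = 25$ gives $1, 1;\ 1, 2, 3;\ 1, 3, 6;\ 1, 6, 12;\ 1, 13, 25$. In general we obtain a list $1 = a_1, a_2, \dots, a_N = m$ with $N = 2 + 3 \lfloor \log_2 m \rfloor \leq 5 \log_2 m$.

Each appended $1$ repeats an entry at most three places back. The entry $k+b$ follows the entries $k, 1$ and equals either the first of them or their sum. The entry $2k+b$ is the sum of the entries three places and one place back. Thus for every $j < N$ we have $a_{j+1} = a_i$ or $a_{j+1} = a_i + a_{i'}$, with distinct indices in $\{j-2, j-1, j\}$. Accordingly, set $r_j = x_i - x_{j+1}$ or $r_j = x_i - x_{j+1} + x_{i'}$. Finally set $r_N = x_N$. The first $N-1$ relators eliminate $x_2, \dots, x_N$ in turn, giving $x_j = a_j x_1$, and the last relator becomes $m x_1$.
\end{proof}

We now take a $(d-1)$-simplex for each generator and a $d$-simplex for each relator, and join the two by a prism whenever the generator occurs in the relator. The prisms carry the standard triangulation \cite[proof of Theorem 2.10]{Hatcher}, and their side walls are left out of $S$. For a related encoding of sparse linear equations by $2$-complexes, see \cite{DKPZ}.

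\begin{proof}[Proof of Lemma \ref{build}]
Take the presentation in Lemma \ref{presentation} and put $L = (2d+1)N$. Cut $[L]$ into consecutive intervals
$$A_1, B_1, A_2, B_2, \dots, A_N, B_N, \qquad |A_i| = d, \quad |B_j| = d+1,$$
each oriented in increasing order. Write $\partial B_j = \sum_{s=0}^d (-1)^s B_j^s$ as usual. Since $d \geq 2$, the faces $B_j^0, B_j^1, B_j^2$ all exist.

For each term $(-1)^s x_{i_s}$ of each relator $r_j$, write $A_{i_s} = [u_1, \dots, u_d]$ and $B_j^s = [v_1, \dots, v_d]$. The \emph{prism} of this term consists of the simplices
\begin{align*}
\sigma_t &= [v_1, \dots, v_t, u_{t+1}, \dots, u_d] && (0 \leq t \leq d), \\
\pi_t &= [v_1, \dots, v_t, u_t, \dots, u_d] && (1 \leq t \leq d).
\end{align*}
Its ends are $\sigma_0 = A_{i_s}$ and $\sigma_d = B_j^s$. Let $S$ consist of $A_1, \dots, A_N$ and the simplices $\sigma_1, \dots, \sigma_d$ of all the prisms. Let $R$ consist of $B_1, \dots, B_N$ and the simplices $\pi_1, \dots, \pi_d$ of all the prisms. Every one of these sets is short, because for $|i-j| \leq 2$ the set $A_i \cup B_j$ lies in an interval of $3(2d+1) = w$ integers.

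A generator occurs at most once in each relator. So a member of $S \cup R$ that meets both $A_i$ and $B_j$ can belong to only one prism, that of the occurrence of $x_i$ in $r_j$. Also, different prisms have different ends $\sigma_d$. Hence no set has been listed twice, and $|S| = |R|$.

Deleting $v_t$ from $\pi_t$ gives $\sigma_{t-1}$, and deleting the next vertex $u_t$ gives $\sigma_t$. Every other $d$-element subset of $\pi_t$ contains both $u_t$ and $v_t$. If such a subset were in $S$ it would belong to the same prism, but none of $\sigma_0, \dots, \sigma_d$ contains both of these vertices. Therefore
$$\partial_{S,R}\, \pi_t = (-1)^t (\sigma_t - \sigma_{t-1}).$$
These relations identify the generators $\sigma_1, \dots, \sigma_d$ of each prism with its end $\sigma_0$, so the quotient of $\Z^S$ by them is free on $A_1, \dots, A_N$.

The only members of $S$ contained in $B_j$ are the ends $B_j^s$ of the prisms of the terms of $r_j$. In the quotient, $\partial_{S,R}\, B_j$ therefore becomes $\sum_s (-1)^s A_{i_s}$, summed over those terms. This is $r_j$ with $A_i$ in place of $x_i$, and so $\coker \partial_{S,R} \cong G$.
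\end{proof}

\section{The Final Construction}\label{final}

The colors have two coordinates. The first is periodic, as in \cite{Newman2}, and determines a short set up to translation. The second determines the translation, by the principle behind Chinese remainder codes (see \cite{GRS}): an integer in $[L]$ is determined by any $d$ of its residues modulo pairwise coprime numbers of size at least $L^{1/d}$.

\begin{proof}[Proof of Lemma \ref{color}]
For $1 \leq i \leq 2w$, let $p_i$ be the $i$th prime and let $q_i$ be the least power of $p_i$ with $q_i \geq L^{1/d}$. Color $v \in [L]$ by
$$c(v) = (i,\ v \bmod q_i), \qquad \text{where } i \in [2w] \text{ and } i \equiv v \pmod{2w}.$$
Since $q_i \leq p_i L^{1/d}$, there are at most $P L^{1/d}$ colors. The first coordinate is already injective on every short set.

Suppose that $\sigma$ and $\sigma'$ are short sets with at least $d$ elements and $c(\sigma) = c(\sigma')$. Match each $v \in \sigma$ with the element $v' \in \sigma'$ of the same color. All the differences $v - v'$ are multiples of $2w$, and for $u, v \in \sigma$,
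$$|(u - u') - (v - v')| \leq |u - v| + |u' - v'| < 2w.$$
So these differences have a common value $h$. By the second coordinates, $h$ is divisible by $q_i$ for at least $d$ values of $i$. These $q_i$ are pairwise coprime and their product is at least $L$, whereas $|h| < L$. Hence $h = 0$ and $\sigma = \sigma'$.
\end{proof}

The analogous task of fitting a long corridor of simplices onto few vertices arises in the study of diameters of complexes. It was carried out deterministically by Criado and Santos \cite{CS} and with the Local Lemma by Criado and Newman \cite{CN}.

\section{Proof of the lower bound}\label{lower}

For completeness we include the argument from Hadamard's inequality, which goes back to \cite{Kalai}.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $X$ have $n$ vertices and $H_{d-1}(X)_T \cong G \neq 0$. The quotient of $\coker \partial_d$ by its subgroup $H_{d-1}(X)$ embeds in the free abelian group $C_{d-2}(X)$, so $(\coker \partial_d)_T \cong G$. Let $r$ be the rank of $\partial_d$; then $r \leq \binom{n}{d} \leq n^d/d!$. By the Smith normal form, $|G|$ is the greatest common divisor of the $r \times r$ minors of $\partial_d$, at least one of which is nonzero. Each column of $\partial_d$ has Euclidean length $\sqrt{d+1}$, so Hadamard's inequality gives $|G| \leq (d+1)^{r/2}$. Therefore $n \geq c_d (\log |G|)^{1/d}$ with $c_d = (2 \cdot d!/\log(d+1))^{1/d}$.
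\end{proof}

\section{A remark about cohomology}

Newman also states Theorem \ref{main} with the condition $H^d(X) \cong G$ in place of $H_{d-1}(X)_T \cong G$. That version follows as well. By the universal coefficient theorem, $H^d(X)$ is isomorphic to the direct sum of $H_{d-1}(X)_T$ and the free part of $H_d(X)$. So the complex of Theorem \ref{acyclic} has $H^d(X) \cong G$, and every complex with $H^d(X) \cong G$ is subject to the bound in Section \ref{lower}.

\section{Concluding remarks and open problems}

Lemma \ref{cone} allows $V$ to contain vertices that the selection does not use. Adding such vertices gives the following explicit counterpart of Kalai's existence result.

\begin{corollary}
Let $d \geq 2$. Every nontrivial abelian group of order at most $\exp((n/C_d)^d)$ is the $(d-1)$st homology group of a $d$-dimensional $\Q$-acyclic complex on exactly $n$ vertices.
\end{corollary}

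Theorem \ref{main} makes no claim about the dependence of $C_d$ on $d$, and we have not optimized it. Chebyshev's estimate for the primes shows that our constant is $O(d^2 \log d)$. According to \cite{Newman2}, the original proof gives a constant of order $d^7$ when carried out carefully, while a more involved probabilistic argument in Newman's thesis gives $50d$. Our constant is thus of smaller order than the first and of larger order than the second. Linear growth is best possible, since $c_d \sim d/e$, and the loss in our argument comes entirely from Lemma \ref{color}.

\begin{question}
Is there an equally simple explicit coloring that proves Lemma \ref{color} with $O(d L^{1/d})$ colors, uniformly in $d$ and $L$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCGR} B. Bosek, S. Czerwi\'nski, J. Grytczuk, and P. Rz\c{a}\.zewski, \emph{Harmonious coloring of uniform hypergraphs}, Appl. Anal. Discrete Math. \textbf{10} (2016), 73--87.

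\bibitem{CN} F. Criado and A. Newman, \emph{Randomized construction of complexes with large diameter}, arXiv:1905.13524.

\bibitem{CS} F. Criado and F. Santos, \emph{The maximum diameter of pure simplicial complexes and pseudo-manifolds}, Discrete Comput. Geom. \textbf{58} (2017), 643--649.

\bibitem{Czerwinski} S. Czerwi\'nski, \emph{On harmonious coloring of hypergraphs}, Discrete Math. Theor. Comput. Sci. \textbf{26}:2 (2024), \#6.

\bibitem{DHK} T. K. Dey, A. N. Hirani, and B. Krishnamoorthy, \emph{Optimal homologous cycles, total unimodularity, and linear programming}, SIAM J. Comput. \textbf{40} (2011), 1026--1044.

\bibitem{DKPZ} M. Ding, R. Kyng, M. Probst Gutenberg, and P. Zhang, \emph{Hardness results for Laplacians of simplicial complexes via sparse-linear equation complete gadgets}, arXiv:2202.05011.

\bibitem{GRS} O. Goldreich, D. Ron, and M. Sudan, \emph{Chinese remaindering with errors}, IEEE Trans. Inform. Theory \textbf{46} (2000), 1330--1338.

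\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Kalai} G. Kalai, \emph{Enumeration of $\Q$-acyclic simplicial complexes}, Israel J. Math. \textbf{45} (1983), 337--351.

\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming, Vol. 2: Seminumerical Algorithms}, 3rd ed., Addison-Wesley, 1997.

\bibitem{LMR} N. Linial, R. Meshulam, and M. Rosenthal, \emph{Sum complexes---a new family of hypertrees}, Discrete Comput. Geom. \textbf{44} (2010), 622--636.

\bibitem{LL} D. Lofano and F. H. Lutz, \emph{Hadamard matrix torsion}, arXiv:2109.13052.

\bibitem{Newman} A. Newman, \emph{Small simplicial complexes with prescribed torsion in homology}, Discrete Comput. Geom. \textbf{62} (2019), 433--460; arXiv:1707.09271.

\bibitem{Newman2} A. Newman, \emph{A lower bound on the number of homotopy types of simplicial complexes on $n$ vertices}, arXiv:1804.06787.

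\bibitem{Speyer} D. Speyer, MathOverflow answer to a question of J. Palmieri; the construction is discussed in \cite{LL} and \cite{Newman}.

\end{thebibliography}

\end{document}
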